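# Approximating Closest String and Minimax Approval Voting: the exponent is Θ(1/ε²)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binary Closest String on $n$ strings of length $m$ has a $(1+\varepsilon)$-approximation running in time $n^{O(1/\varepsilon^2)}m^{O(1)}$. The best known lower bound on the exponent was $\Omega(1/\varepsilon)$. We close this gap: time $f(\varepsilon)(nm)^{o(1/\varepsilon^2)}$ is impossible unless $\kappa$-Clique on $N$ vertices can be solved in time $F(\kappa)N^{o(\kappa)}$. The same bound holds for Minimax Approval Voting. We match it with a deterministic scheme that works for every monotone norm of the voters' distances. We also show that the optimal approximation ratio of a strategyproof mechanism for committees of size $k$ is exactly $3-2/(k+1)$.

## 1. Introduction

Given votes $S_1,\dots,S_n\subseteq[m]$ and an integer $k$, *Minimax Approval Voting* (MAV) asks for a committee $C\subseteq[m]$ of size $k$ minimizing $\max_i|C\triangle S_i|$. Without the size constraint, this is binary *Closest String*. An approximation scheme for MAV gives one for Closest String by trying every $k$. We therefore prove lower bounds for Closest String and give algorithms for MAV.

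Byrka and Sornat [4] gave the first polynomial-time approximation scheme for MAV. They closed with three questions:

1. Is there a much faster scheme?
2. Which objectives are harder to approximate than the maximum?
3. What is the best ratio of a strategyproof mechanism?

### Previous results

**Algorithms.** Li, Ma and Wang [13] gave the first scheme for Closest String. Andoni, Indyk and Pătraşcu [2] improved the exponent of $n$ to $O(\varepsilon^{-2}\log(1/\varepsilon))$, and Ma and Sun [15] improved it to $O(\varepsilon^{-2})$. The fastest known scheme for MAV, by Cygan, Kowalik, Socała and Sornat [7], is randomized and has exponent $O(\varepsilon^{-2}\log(1/\varepsilon))$. For $p$-norms of the distances without a size constraint, Chen, Hermelin and Sorge [6] gave a 2-approximation.

**Lower bounds.** Cygan, Lokshtanov, Pilipczuk, Pilipczuk and Saurabh [8] reduced $\kappa$-Clique to Closest String with gap $1+\Omega(1/\kappa)$. This excludes exponent $o(1/\varepsilon)$. They left the gap between $1/\varepsilon$ and $1/\varepsilon^2$ as an open problem. A lower bound exponential in $\varepsilon^{-2+\delta}$ appears in [2], but it concerns the more general Closest *Substring* problem and does not bound the exponent of $n$.

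**Mechanisms.** Caragiannis, Kalaitzis and Markakis [5] placed the optimal strategyproof ratio between $2-\frac2{k+1}$ and $3-\frac2{k+1}$.

### Hypotheses

The bound in [8] was stated under the Exponential Time Hypothesis (ETH). Refutations of ETH were announced in October 2026; see [16, 17]. We do not assume ETH. We use the following two hypotheses separately.

- **(H1)** For no computable $F$ can $\kappa$-Clique on $N$-vertex graphs be solved in time $F(\kappa)N^{o(\kappa)}$.
- **(H2), Weak ETH.** For no $\delta>0$ can 3-SAT on $\nu$ variables be solved in time $2^{O(\nu^{1-\delta})}$.

(H1) is the assumption actually used in the proof in [8]. The announced algorithms are not known to affect it, and it follows from Szeider's $k\times k$ Clique Hypothesis; see [17]. (H2) is consistent with those algorithms and is equivalent to the Satisfiability Hypothesis of Stearns and Hunt [16].

### New results

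**Theorem 1 (main theorem).** There are an absolute constant $c>0$ and a deterministic algorithm with the following property. Given an $N$-vertex graph $G$ and $\kappa\ge2$, it runs in time $2^{\kappa^{O(\kappa)}}N^{O(1)}$ and outputs a binary Closest String instance, with strings of some length $m$, such that:

- if $G$ has a $\kappa$-clique, then $\mathrm{OPT}\le m/2$;
- otherwise, $\mathrm{OPT}>(1+c/\sqrt\kappa)\,m/2$.

Hence, under (H1), neither Closest String nor MAV has a $(1+\varepsilon)$-approximation in time $f(\varepsilon)(nm)^{o(1/\varepsilon^2)}$, for any computable $f$.

So the exponent of Ma and Sun is optimal up to a constant factor. This resolves the problem of [8].

**Theorem 2.** Under (H2), for all constants $a,\delta>0$, neither problem has a $(1+\varepsilon)$-approximation in time $2^{O(\varepsilon^{-a})}(nm)^{O(\varepsilon^{-2+\delta})}$.

A norm $\Phi$ on $\mathbb R^n$ is *monotone* if $\Phi(u)\le\Phi(v)$ whenever $|u_i|\le|v_i|$ for all $i$. It need not be symmetric. We assume that it can be evaluated in polynomial time to any given relative precision.

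**Theorem 3.** For every monotone norm $\Phi$, a size-$k$ committee minimizing $\Phi(|C\triangle S_1|,\dots,|C\triangle S_n|)$ within a factor $1+\varepsilon$ can be found deterministically in time $n^{O(1/\varepsilon^2)}m^{O(1)}$.

Thus, under (H1), the optimal exponent for MAV is also $\Theta(1/\varepsilon^2)$, and no monotone norm needs a larger one.

**Theorem 4.** Let $k\ge1$.

- If $n\ge k+1$ and $m\ge n+2k(k+1)$, every deterministic strategyproof mechanism for MAV has ratio at least $3-\frac2{k+1}$.
- If $m\ge n+2k$, every randomized mechanism that is strategyproof in expectation has ratio at least $3-\frac2{k+1}-\frac{4k}n$.

This matches the upper bound of [5], and shows that randomization does not improve the worst-case ratio.

### Idea of the main proof

Closest String can express linear inequalities with bounded coefficients, up to an additive error of about $\varepsilon m$. Write a candidate clique as $\kappa$ blocks of about $\log N$ bits. A missing edge violates an inequality by about $\log N$, which gives gap $1/\kappa$.

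We also store the Hadamard transform of this array and evaluate the inequalities through the transform. This magnifies each violation by $\sqrt\kappa$. However, the two representations can only be forced to agree up to a small constant fraction of errors, and that is enough to destroy many blocks.

We therefore need a constant-rate code in which each block can be recovered, despite errors, from any one of $\Omega(\kappa)$ disjoint sets of $O(\log N)$ bits. Locally decodable codes were used to create gaps for Clique by Lin [14]. Codes that read a constant number of whole blocks cannot have constant rate [12]. Our code avoids this obstacle by partitioning the bits differently for each block. Its algebraic pattern is borrowed from blind interference alignment [9], which also underlies work on private information retrieval [18].

**Notation.** For matrices, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_1$ are entrywise, and $\circ$ is the entrywise product. For uniform $g\in\{\pm1\}^K$ and fixed $u\in\mathbb R^K$, Khintchine's inequality gives
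$$\mathbb E|\langle g,u\rangle|\ \ge\ \frac{\|u\|_2}{2}\ \ge\ \frac{\|u\|_1}{2\sqrt K}.\tag{1}$$
We make no attempt to optimize constants.

## 2. Two codes

Let $\Sigma$ be an alphabet of size $N\ge2$, and let $K\ge\max(\kappa,4)$ be a power of 4. A *transversal* of a $K\times L$ array is a set of cells with exactly one cell in each column.

**Definition.** A *$q$-code* is a map $\mathrm{Enc}:\Sigma^\kappa\to\{\pm1\}^{K\times L}$ together with, for each $v\in[\kappa]$, at least $K/q$ pairwise disjoint sets of cells, called the *recovery sets* of $v$. Each recovery set $R$ of $v$ must satisfy two conditions.

1. $R$ is a nonempty disjoint union of at most $q$ transversals.
2. There is a decoder $\mathrm{Dec}_{v,R}:\{\pm1\}^R\to\Sigma$ which, for every $a\in\Sigma^\kappa$, returns $a_v$ on every input that differs from $\mathrm{Enc}(a)|_R$ in at most $L/q$ cells.

The recovery sets and the decoder tables must be computable in time $2^{O(qL)}K^{O(1)}$.

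We identify $\mathbb F_2$ with $\{\pm1\}$ when convenient. The binary entropy of $1/25$ is less than $1/4$, so a Hamming ball of radius $L/25$ in $\mathbb F_2^L$ has at most $2^{L/4}$ points.

**Lemma 5.** Let $\kappa\ge2$ and $K\ge2\kappa$. If $L$ is a multiple of $K^{\kappa-1}$ and $L\ge4\log_2N$, then a $50$-code exists.

*Proof.* Write $L=K^{\kappa-1}\ell$. The cells are the pairs $(p,t)\in\mathbb Z_K^\kappa\times[\ell]$. The columns are the $L$ diagonal lines
$$\{(p+s(1,\dots,1),\,t):s\in\mathbb Z_K\},$$
each ordered arbitrarily. The recovery sets of $v$ are the $K$ hyperplanes $R_{v,s}=\{(p,t):p_v=s\}$. They are disjoint, and each is a transversal.

Let $V$ be the space of functions $\mathbb Z_K^{\kappa-1}\times[\ell]\to\mathbb F_2$. It has dimension $L$. Let $V_0\subseteq V$ consist of the functions that vanish at $(u,t)$ whenever some coordinate of $u$ is zero. Then
$$\dim V_0=(1-1/K)^{\kappa-1}L\ge L/2.$$
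Define a linear map $\partial:V\to V$ by
$$(\partial f)(u,t)=\sum_{I\subseteq[\kappa-1]}f(u^I,t),$$
where $u^I$ is $u$ with the coordinates in $I$ set to zero. It has two properties:

- If $f\in V_0$, then $\partial f=f$, since only $I=\emptyset$ contributes.
- If $f$ does not depend on some coordinate of $u$, then $\partial f=0$, since the terms cancel in pairs.

Let $\mathcal B\subseteq V$ be the set of functions of Hamming weight at most $L/25$. Greedily choose $\mu_\alpha\in V_0$ for $\alpha\in\Sigma$ so that
$$\mu_\alpha+\mu_\beta\notin\partial\mathcal B\qquad(\alpha\ne\beta).\tag{2}$$
Each choice excludes at most $2^{L/4}$ elements, and $|V_0|\ge2^{L/2}$. So at least $2^{L/4}\ge N$ choices can be made.

Write $p_{-v}$ for $p$ with coordinate $v$ deleted, and set
$$\mathrm{Enc}(a)(p,t)=\sum_{v=1}^\kappa\mu_{a_v}(p_{-v},t).$$
Identify words on $R_{v,s}$ with elements of $V$ by deleting coordinate $v$. Each summand indexed by $v'\ne v$ does not depend on $p_{v'}$. Therefore
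$$\partial\big(\mathrm{Enc}(a)|_{R_{v,s}}\big)=\mu_{a_v}.$$

On input $f$, the decoder searches for $\alpha$ and an error $b$ of weight at most $L/50$ with $\partial(f+b)=\mu_\alpha$. By (2), at most one $\alpha$ qualifies. The decoder returns it, or an arbitrary symbol if there is none. This satisfies condition 2. The greedy choice and all tables take time $2^{O(L)}K^{O(1)}$. ∎

Lemma 5 needs $L\ge K^{\kappa-1}$, which is too large for Theorem 2. There we use the standard Reed–Muller code.

**Lemma 6.** Fix an integer $r\ge1$. There are $K=O_r(\kappa)$ and $q=O_r(\kappa^{1/r})$ such that a $q$-code exists for every $L\ge4\log_2(qN)$.

*Proof.* Put $h=\lceil\kappa^{1/r}\rceil$. Let $\mathbb F$ be a field whose size $p$ is a power of 4 with $rh<p\le4rh$. Set $K=p^r$ and $q=50p$, and index the rows by $\mathbb F^r$.

Embed $\Sigma$ in $\mathbb F^\ell$, where $p^\ell\le pN$. Greedily assign to the elements of $\mathbb F^\ell$ binary words of length $L$ with pairwise distances greater than $L/25$.

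Fix $A\subseteq\mathbb F$ of size $h$ and distinct points $x_1,\dots,x_\kappa\in A^r$. Given $a$, interpolate a polynomial map $P:\mathbb F^r\to\mathbb F^\ell$ with individual degrees less than $h$ and $P(x_v)=a_v$. Row $x$ of $\mathrm{Enc}(a)$ is the binary word assigned to $P(x)$.

For each line through $x_v$, the rows of its other $p-1$ points form a recovery set of $v$. These $(K-1)/(p-1)\ge K/q$ sets are disjoint. With at most $L/q$ errors, each row decodes uniquely. On the line, $P$ has degree at most $r(h-1)\le p-2$, so interpolation recovers $P(x_v)$. ∎

## 3. From linear inequalities to strings

**Lemma 7.** Consider $s$ inequalities $\langle A_i,U\rangle\le b_i$ in an unknown $K\times J$ matrix $U$. Suppose that each $A_i$ has integer entries in $[-Q,Q]$ and each $b_i$ is a nonnegative integer. One can construct at most $4Q(s+2^{K+J})$ binary strings of length $m=4QKJ$, in time polynomial in these two bounds and the input size, such that:

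(a) If the system has a solution with $\pm1$ entries, then $\mathrm{OPT}\le m/2$.

(b) If $\mathrm{OPT}\le m/2+\gamma$ with $\gamma\ge0$, then there are $U\in[-1,1]^{K\times J}$ and $U^0\in\{\pm1\}^{K\times J}$ with
$$\langle A_i,U\rangle\le b_i+\gamma\ \text{ for all }i,\qquad\|U-U^0\|_1\le4\sqrt K\gamma.$$

*Proof.* Discard the inequalities with $b_i>QKJ$, since they hold on all of $[-1,1]^{K\times J}$.

A string $x\in\{\pm1\}^m$ consists of $2Q$ matrices $X^{1},\dots,X^{2Q}$ of size $K\times J$, and $2QKJ$ padding coordinates. The $2Q$ copies of one cell form a *group*. The padding forms one more group. We first define two kinds of *tests* in $\{0,\pm1\}^m$. Unspecified entries are zero.

- For each $i$ and each $j\in[2Q]$: in the group of each cell $c$, put $\operatorname{sign}((A_i)_c)$ on $2|(A_i)_c|$ cyclically consecutive copies starting at copy $j$. Put $-1$ on the first $2b_i$ padding coordinates.
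- For each $j\in\{2,\dots,2Q\}$, $g\in\{\pm1\}^K$ and $\sigma\in\{\pm1\}^J$: put $g\sigma^{\mathsf T}$ on $X^1$ and $-g\sigma^{\mathsf T}$ on $X^j$.

Every test $\tau$ has an even number of zeros in each group. Choose $\tau'$ that is $\pm1$ on the zeros of $\tau$, is zero elsewhere, and sums to zero in each group. Output the two strings $-(\tau+\tau')$ and $-(\tau-\tau')$. The larger of their Hamming distances to $x$ is
$$\tfrac12\big(m+\langle\tau,x\rangle+|\langle\tau',x\rangle|\big).\tag{3}$$

(a) Set every $X^j$ equal to the solution $U$, and set the padding to $+1$. Then $\langle\tau',x\rangle=0$. Moreover, $\langle\tau,x\rangle$ is $2\langle A_i,U\rangle-2b_i\le0$ for tests of the first kind, and zero for the second kind.

(b) Let $x$ be an optimal center. By (3), $\langle\tau,x\rangle\le2\gamma$ for every test. Let $U$ be the average of the $X^j$, and let $U^0=X^1$.

Average the tests for inequality $i$ over $j$. The matrices contribute $2\langle A_i,U\rangle$ and the padding contributes at least $-2b_i$. Hence $\langle A_i,U\rangle\le b_i+\gamma$.

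In the tests of the second kind, choose $\sigma$ optimally. For all $g$ and $j$ this gives
$$\sum_{l=1}^J|\langle g,X^1_l-X^j_l\rangle|\le2\gamma,$$
where the subscript $l$ denotes a column. Averaging over $g$ and using (1) gives $\|X^1-X^j\|_1\le4\sqrt K\gamma$. Averaging over $j$ completes the proof. ∎

## 4. Magnifying violations by $\sqrt K$

A *ternary CSP* has $\kappa$ variables over $\Sigma$ and at most one constraint, given by a table, on each ordered triple of variables. A variable may repeat within a triple.

**Proposition 8.** Suppose we are given a ternary CSP and a $q$-code for $\Sigma^\kappa$, where $q$ is a positive integer. Put $B=100q^2$ and suppose $L\ge B^4K^2$. In time $2^{O(q^6L)}$ one can construct a binary Closest String instance such that:

- if the CSP is satisfiable, then $\mathrm{OPT}\le m/2$;
- otherwise, $\displaystyle\mathrm{OPT}>\Big(1+\frac1{24B^8\sqrt K}\Big)\frac m2$.

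The rest of this section proves the proposition.

### 4.1 A rounded Hadamard transform

Index coordinates by $\mathbb F_2^{\log_2K}$, and let $H_{ij}=(-1)^{i\cdot j}/\sqrt K$. The matrix $H$ is symmetric and orthogonal. Define
$$\varphi(x)=\operatorname{sign}(x)\min\big\{B,\ \lfloor B^2|x|\rfloor/B^2\big\},\qquad\eta=4/B^2.$$
For $g\in\{\pm1\}^K$, apply $\varphi$ coordinatewise and set
$$\hat g=\varphi(Hg),\qquad e(g)=\hat g-Hg.$$
Both $|\varphi(x)|$ and $|\varphi(x)-x|$ are at most $|x|$. Hence $\|\hat g\|_2\le\sqrt K$ and $\|e(g)\|_2\le\sqrt K$.

**Lemma 9.** For uniform $g\in\{\pm1\}^K$ and every fixed $u\in\mathbb R^K$,
$$\mathbb E|\langle u,e(g)\rangle|\le\eta\|u\|_2,\qquad\mathbb E\|e(g)\|_2\le\eta\sqrt K.$$

*Proof.* Considering $|x|\le B$ and $|x|>B$ separately gives $(\varphi(x)-x)^2\le(1+x^6)/B^4$. Each $(Hg)_i$ is a normalized sum of independent signs, so its sixth moment is at most 15. Hence $\mathbb E\,e(g)_i^2\le\eta^2$.

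For $i\ne j$, choose $t$ with $(i+j)\cdot t=1$. Translating the coordinates of $g$ by $t$ preserves its distribution and multiplies each $(Hg)_{i'}$ by $(-1)^{i'\cdot t}$. Since $\varphi$ is odd, this negates $e(g)_ie(g)_j$. Thus $\mathbb E\,e(g)_ie(g)_j=0$.

Therefore $\mathbb E\langle u,e(g)\rangle^2\le\eta^2\|u\|_2^2$ and $\mathbb E\|e(g)\|_2^2\le\eta^2K$. Apply Cauchy–Schwarz. ∎

Fix a decomposition of every recovery set into transversals. At most $\kappa K\le K^2$ transversals occur. Put
$$\beta_g=\|e(g)\|_2+2\eta\sqrt K.$$
For $Z\in\{\pm1\}^{K\times L}$ with columns $z_l$, let $W(Z)$ be the matrix with columns $H\hat z_l=z_l+He(z_l)$. Call $Z$ *good* if
$$\sum_{l=1}^L|\langle g,z_l\rangle-\langle\hat g,\hat z_l\rangle|\le L\beta_g\quad\text{for every }g\in\{\pm1\}^K,\tag{4}$$
$$\sum_{c\in T}|W(Z)_c-Z_c|\le2\eta L\quad\text{for each of the fixed transversals }T.\tag{5}$$

**Lemma 10.** Every $X\in\{\pm1\}^{K\times L}$ is the entrywise product of two good matrices.

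*Proof.* Let $Z$ be uniformly random. For fixed $g$,
$$\langle\hat g,\hat z_l\rangle-\langle g,z_l\rangle=\langle\hat g,e(z_l)\rangle+\langle e(g),Hz_l\rangle.$$
The first term has expected absolute value at most $\eta\sqrt K$, by Lemma 9. The second has second moment $\|e(g)\|_2^2$. So the summands in (4) have mean at most $\beta_g-\eta\sqrt K$. They are independent and lie in $[0,2K]$. By Hoeffding's inequality, (4) fails for this $g$ with probability at most $\exp(-\eta^2L/(2K))$.

The summands in (5) are independent and lie in $[0,\sqrt K]$. Their means are at most $\eta$, by Lemma 9 applied to a row of $H$. So (5) fails for a given $T$ with probability at most $\exp(-2\eta^2L/K)$.

Since $L\ge B^4K^2$, the probability that $Z$ is not good is at most $(2^K+K^2)e^{-8K}<1/2$. The matrix $Z\circ X$ is also uniform. Hence for some $Z$, both $Z$ and $Z\circ X$ are good. ∎

### 4.2 The inequalities

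The unknowns are $1+2B^3$ sign matrices $Z,Y^1,\dots,Y^{2B^3}$, each of size $K\times2L$. Define the linear expressions
$$Y=\frac1{2B^2}\sum_jY^j,\qquad W=HY.$$
Write $z_l,y_l,w_l$ for the columns of $Z,Y,W$. By choosing the $Y^j$, we can make the entries of $Y$ arbitrary multiples of $B^{-2}$ in $[-B,B]$.

View a $K\times2L$ array as two $K\times L$ halves. For a recovery set $R$ of $v$, let $\tilde R$ consist of its copies in both halves. A pattern $\pi=(\pi',\pi'')\in\{\pm1\}^{\tilde R}$ *decodes to* $\mathrm{Dec}_{v,R}(\pi'\circ\pi'')$.

**Consistency inequalities.** For all $g\in\{\pm1\}^K$ and $\sigma\in\{\pm1\}^{2L}$, require
$$\sum_{l=1}^{2L}\sigma_l\big(\langle g,z_l\rangle-\langle\hat g,y_l\rangle\big)\le2L\beta_g.\tag{C}$$

**Forbidding inequalities.** Take any constraint on $(v_1,v_2,v_3)$, any recovery sets $R_j$ of $v_j$, and any patterns $\pi_j\in\{\pm1\}^{\tilde R_j}$ that decode to a triple violating the constraint. Require
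$$\sqrt K\sum_{j=1}^3\langle\pi_j,W|_{\tilde R_j}\rangle\le\sqrt K\Big(\sum_{j=1}^3|\tilde R_j|-\frac Lq\Big).\tag{F}$$

The coefficients in (F) are bounded despite the factor $\sqrt K$. Indeed, $\sqrt KH$ has entries $\pm1$, and (F) uses at most $3q$ cells of each column of $W$, counted with multiplicity. So each unknown has a coefficient of absolute value at most $3q/(2B^2)$.

In both families, all coefficients lie in $[-1,1]$ and are multiples of $1/Q$, where $Q=2B^4$. All right-hand sides are nonnegative. Multiply each inequality by $Q$ and round its right-hand side down. This does not change the $\pm1$ solutions. The rounding can be computed exactly, because $\beta_g$ is a rational plus the square root of a rational.

Place the unknown matrices side by side and apply Lemma 7 with $J=2L(1+2B^3)\le6B^3L$. There are at most $2^{K+2L}+\kappa^3K^32^{6qL}$ inequalities, so the construction takes time $2^{O(q^6L)}$. The string length satisfies
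$$m/2=2QKJ\le24B^7KL.\tag{6}$$

### 4.3 Completeness

Let $a$ satisfy the CSP. By Lemma 10, write $\mathrm{Enc}(a)=Z'\circ Z''$ with both factors good. Set $Z=(Z',Z'')$, and choose the $Y^j$ so that $y_l=\hat z_l$ for all $l$. Then (C) follows from (4).

Consider an inequality (F). Since $a$ satisfies the constraint, some $\pi_j$ does not decode to $a_{v_j}$. Then $\pi'_j\circ\pi''_j$ differs from $\mathrm{Enc}(a)|_{R_j}$ in more than $L/q$ cells. So $\pi_j$ differs from $Z|_{\tilde R_j}$ in more than $L/q$ cells, and
$$\sum_j\langle\pi_j,Z|_{\tilde R_j}\rangle\le\sum_j|\tilde R_j|-2L/q.$$
By (5), replacing $Z$ by $W$ changes the left side by at most $3\cdot2q\cdot2\eta L\le L/q$. Thus (F) holds. Lemma 7(a) gives $\mathrm{OPT}\le m/2$.

### 4.4 Soundness

Let $\gamma=\sqrt KL/B$. By (6), it suffices to show that $\mathrm{OPT}\le m/2+\gamma$ implies that the CSP is satisfiable.

Lemma 7(b) gives values in $[-1,1]$ for the unknowns that satisfy (C) and (F) up to additive error $\gamma/Q\le\gamma$. It also gives a sign matrix $Z^0$ with $\|Z-Z^0\|_1\le4KL/B$.

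We first show that $W$ is close to $Z^0$. We have $\langle\hat g,y_l\rangle=\langle g,w_l\rangle+\langle e(g),y_l\rangle$. Choosing $\sigma$ optimally in (C) therefore gives, for every $g$,
$$\sum_l|\langle g,z_l-w_l\rangle|\le2L\beta_g+\gamma+\sum_l|\langle e(g),y_l\rangle|.$$
Average over $g$, using (1), Lemma 9 and $\|y_l\|_2\le B\sqrt K$:
$$\frac{\|Z-W\|_1}{2\sqrt K}\le\sqrt KL\Big(6\eta+\frac1B+2\eta B\Big)\le\frac{10\sqrt KL}B.$$
Consequently $\|W-Z^0\|_1\le24KL/B$.

Each variable $v$ has at least $K/q$ disjoint recovery sets. So one of them, $R_v$, satisfies
$$\big\|(W-Z^0)|_{\tilde R_v}\big\|_1\le24qL/B.$$
Let $\pi_v=Z^0|_{\tilde R_v}$, and let $a_v$ be the symbol to which $\pi_v$ decodes.

Suppose that $a$ violates a constraint on $(v_1,v_2,v_3)$. Then the corresponding inequality (F) is in the system. Dividing it by $\sqrt K$ gives
$$\sum_j|\tilde R_{v_j}|-\frac{72qL}B\ \le\ \sum_j\langle\pi_{v_j},W|_{\tilde R_{v_j}}\rangle\ \le\ \sum_j|\tilde R_{v_j}|-\frac Lq+\frac LB.$$
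This implies $B\le73q^2$, contradicting $B=100q^2$. So $a$ satisfies the CSP, and Proposition 8 is proved. ∎

## 5. The lower bounds

**Proof of Theorem 1.** Express Clique as a CSP with $\kappa$ variables over $V(G)$, requiring the values of every two distinct variables to be adjacent.

Take $q=50$, so that $B$ is an absolute constant. Let $K$ be the power of 4 in $[2\kappa,8\kappa)$. Let $L$ be the least multiple of $K^{\kappa-1}$ that is at least $\max\{4\log_2N,\ B^4K^2\}$. Then $L\le4\log_2N+\kappa^{O(\kappa)}$.

Lemma 5 and Proposition 8 produce the instance in time $2^{O(L)}=2^{\kappa^{O(\kappa)}}N^{O(1)}$. Its gap is $1+\varepsilon$, where
$$\varepsilon=\frac1{24B^8\sqrt K}=\Theta(\kappa^{-1/2}).$$
A $(1+\varepsilon)$-approximation distinguishes the two cases. If it runs in time $f(\varepsilon)(nm)^{o(1/\varepsilon^2)}$, it decides Clique in time $F(\kappa)N^{o(\kappa)}$ for a computable $F$. ∎

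**Proof of Theorem 2.** We may assume $a\ge1$ and $\delta<1$. Fix $r=\lceil152/\delta\rceil$. Constants in this proof may depend on $a$ and $r$.

Given a 3-CNF formula on $\nu$ variables, split the variables into $\kappa=\lceil\nu^{1/(4a)}\rceil$ nearly equal groups. This gives a ternary CSP with alphabet size $N=2^{\lceil\nu/\kappa\rceil}$.

Use the code of Lemma 6. Here $B^4K^2=O(\kappa^3)=O(\nu/\kappa)$, so we may take $L=O(\nu/\kappa)$. Proposition 8 gives an instance with gap $1+\varepsilon$, where $1/\varepsilon=O(\kappa^{1/2+16/r})$. The logarithms of its size and construction time are $O(\nu\kappa^{-1+6/r})$.

The assumed scheme then decides the formula in a time whose logarithm is
$$O\big(\kappa^a+\nu\kappa^{-\delta/2+38/r}\big)=O\big(\nu^{1/4}+\nu^{1-\delta/(16a)}\big).$$
This contradicts (H2). ∎

Both reductions are deterministic. They also exclude randomized schemes under the randomized forms of the hypotheses. The bounds extend to problems that contain binary Closest String, such as Closest Substring.

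## 6. A matching scheme for every monotone norm

We prove Theorem 3. As in [13, 4], we guess a few informative votes. The new point is to choose them so that they disagree on only $O(\varepsilon^{-2}\log n)$ candidates, while the remaining candidates can be rounded accurately for every voter at once.

Assume $n\ge2$ and that $1/\varepsilon$ is an integer. Normalize $\Phi(1,\dots,1)=1$, and put $\lambda=\lceil\log_2(2n)\rceil$.

Let $C^*$ be optimal, and relabel the voters so that $S_1$ is nearest to $C^*$. Set
$$Y^*=C^*\triangle S_1,\qquad t=|Y^*|,\qquad D_i=S_i\triangle S_1.$$
The case $t=0$ is handled by trying every vote of size $k$. Assume $t\ge1$, so that $\mathrm{OPT}\ge1$.

Identify sets with their indicator vectors, and write $y(A)=\sum_{j\in A}y_j$. For $y\in[0,1]^m$ with $y([m])=t$, define
$$c_i(y)=\|y-\mathbf 1_{D_i}\|_1=|D_i|+t-2y(D_i).$$
For a set $Y$ of size $t$, this is the distance between $S_1\triangle Y$ and $S_i$. Put
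$$\rho_i=\max\{t,\ |D_i|/2\},\qquad\theta_i=\max\Big\{\varepsilon\rho_i,\ \frac{\varepsilon^2\rho_i^2}{2\lambda}\Big\}.$$
By the choice of $S_1$, we have $t\le c_i(Y^*)$. Also $|D_i|\le t+c_i(Y^*)\le2c_i(Y^*)$. Hence $\rho_i\le c_i(Y^*)$, and
$$\Phi(\rho)\le\mathrm{OPT}.\tag{7}$$

**Lemma 11.** There is a set $I$ of at most $1/\varepsilon$ voters such that $U=\bigcup_{i\in I}D_i$ satisfies
$$|U|\le4\lambda/\varepsilon^2,\qquad|Y^*\cap(D_i\setminus U)|\le\theta_i\ \text{ for all }i.$$

*Proof.* Start with $I=\emptyset$. While some voter $i$ violates the second condition, add $i$ to $I$. This covers more than $\theta_i$ new elements of $Y^*$. So at the end $\sum_{i\in I}\theta_i\le t$.

Since $\theta_i\ge\varepsilon t$, we get $|I|\le1/\varepsilon$. Since $\theta_i\ge\varepsilon^2t|D_i|/(4\lambda)$, we get $\sum_{i\in I}|D_i|\le4\lambda/\varepsilon^2$. ∎

**Guessing.** Enumerate:

- the vote $S_1$;
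- the numbers $t_1=|Y^*\cap S_1|$ and $t_0=|Y^*\setminus S_1|$, subject to $|S_1|-t_1+t_0=k$;
- the set $I$, subject to the two size bounds in Lemma 11;
- the set $Y^*\cap U$.

There are $n^{O(1/\varepsilon^2)}m^{O(1)}$ guesses. We analyze the correct one.

**Relaxation.** Let $P$ be the polytope of all $y\in[0,1]^m$ that agree with $Y^*$ on $U$ and satisfy
$$y(S_1)=t_1,\qquad y([m]\setminus S_1)=t_0,\qquad y(D_i\setminus U)\le\theta_i\ \text{ for all }i.$$
It contains $Y^*$. The function $\Phi(c(y))$ is convex and is 1-Lipschitz in the $\ell_1$ norm. So the ellipsoid method [10] finds, in polynomial time, a rational $y\in P$ with $\Phi(c(y))\le\mathrm{OPT}+\varepsilon\le(1+\varepsilon)\mathrm{OPT}$.

**Rounding.** We use pipage rounding [1] with a concave pessimistic estimator, as in [11]. Let $A_i=D_i\setminus U$ and $\mu_i=y(A_i)$. Call $i$ *active* if $\mu_i>\varepsilon\rho_i$. An active voter has $\mu_i\le\varepsilon^2\rho_i^2/(2\lambda)$, because $\mu_i\le\theta_i$. For such a voter put
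$$\delta_i=\varepsilon\rho_i/\mu_i\in(0,1),\qquad b_i=\lfloor(1-\delta_i)\mu_i\rfloor.$$
Then $\delta_i^2\mu_i/2\ge\lambda$. Define
$$\Psi(x)=\sum_{i\text{ active}}(1-\delta_i)^{-b_i}\prod_{j\in A_i}(1-\delta_ix_j).$$
The inequality $e^{-\delta}(1-\delta)^{-(1-\delta)}\le e^{-\delta^2/2}$ from the proof of the Chernoff bound [3] gives $\Psi(y)\le ne^{-\lambda}\le1/2$.

Start from $x=y$. Both $x(S_1)$ and $x([m]\setminus S_1)$ are integers. So if $x$ is not integral, one of these two parts contains two fractional coordinates $j,j'$. Consider increasing $x_j$ by a real number $s$ and decreasing $x_{j'}$ by $s$. Each summand of $\Psi$ is either affine in $s$ or a nonnegative multiple of
$$(1-\delta_ix_j-\delta_is)(1-\delta_ix_{j'}+\delta_is).$$
Thus $\Psi$ is concave in $s$. Among the two endpoints of the interval of $s$ that keeps $x\in[0,1]^m$, one does not increase $\Psi$. Move to it. This makes another coordinate integral and preserves both sums.

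After at most $m$ steps we obtain a set $Y$ with $\Psi(Y)\le1/2$. All numbers involved are rationals of polynomial length. The set $Y$ has size $t$, agrees with $y$ on $U$, and satisfies $|S_1\triangle Y|=k$.

For an active voter, $(1-\delta_i)^{|Y\cap A_i|-b_i}<1$. Hence $|Y\cap A_i|\ge b_i+1>\mu_i-\varepsilon\rho_i$. For an inactive voter, $|Y\cap A_i|\ge0\ge\mu_i-\varepsilon\rho_i$. So $c_i(Y)\le c_i(y)+2\varepsilon\rho_i$ for every $i$. By monotonicity and (7),
$$\Phi(c(Y))\le\Phi(c(y))+2\varepsilon\Phi(\rho)\le(1+3\varepsilon)\mathrm{OPT}.$$

Skip the guesses for which $P$ is empty, and return the best committee found, comparing values to relative precision $\varepsilon$. Rescaling $\varepsilon$ by a constant proves Theorem 3. ∎

## 7. The optimal strategyproof ratio

As in [5], voters may report arbitrary subsets of $[m]$. A mechanism is strategyproof if no voter can decrease the (expected) distance between the committee and her true vote by misreporting. Its ratio compares the (expected) maximum distance with $\mathrm{OPT}$.

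**Proof of Theorem 4.** Give the $n$ voters distinct singleton votes, chosen uniformly at random. At most $k$ voters have their candidate elected. So some voter $i$ has her candidate elected with probability at most $k/n$.

For fixed votes of the others, let $p(c)$ be the probability that $c$ is elected when $i$ reports $\{c\}$. By averaging, we can fix the other singleton votes so that the mean of $p(c)$ over the remaining $m-n+1$ candidates is at most $k/n$.

Let $T$ consist of $2k+1$ of these candidates with the smallest values of $p$. Then
$$\sum_{c\in T}p(c)\le(2k+1)k/n.$$
In the deterministic case this sum is zero. Indeed, $p$ takes values in $\{0,1\}$ and has mean at most $k/(k+1)$, so it has at least $(m-n+1)/(k+1)>2k$ zeros.

Now let voter $i$ vote $T$, and let $C$ be the outcome. A voter with true vote $\{c\}$ has distance $k+1-2\cdot\mathbf 1[c\in C]$. She must not gain by reporting $T$, so $\Pr[c\in C]\le p(c)$ for each $c\in T$. Hence
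$$\mathbb E|C\triangle T|=3k+1-2\,\mathbb E|C\cap T|\ \ge\ 3k+1-2\sum_{c\in T}p(c).$$

Any $k$-subset of $T$ is within distance $k+1$ of $T$ and of every singleton. So $\mathrm{OPT}\le k+1$ on this profile. The deterministic ratio is therefore at least
$$\frac{3k+1}{k+1}=3-\frac2{k+1}.$$
In the randomized case the bound decreases by at most $\frac{2k(2k+1)}{n(k+1)}\le\frac{4k}n$. ∎
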